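# A short proof of the global Newlander–Nirenberg theorem on $C^2$ domains, with sharp regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Gong proved that a small formally integrable perturbation of the complex structure on the closure of a strictly pseudoconvex $C^2$ domain in $\mathbb C^n$ has global holomorphic coordinates. Their proof and its later improvements use Nash–Moser iteration. We show that the equation for the inverse of the coordinate map has no loss of derivatives, and we solve it by one application of Brouwer's theorem. The proof also gives the optimal gain of exactly half a derivative.

## 1. Introduction

Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded domain. Write $\partial_l=\partial/\partial z^l$ and $\partial_{\bar k}=\partial/\partial\bar z^k$. Consider on $\overline D$ the vector fields
$$X_k=\partial_{\bar k}+\sum_l A_k^l\,\partial_l,\qquad k=1,\dots,n,$$
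with $A$ small, and put $A_k=(A_k^1,\dots,A_k^n)$. The structure is *formally integrable* if each $[X_j,X_k]$ lies in the span of $X_1,\dots,X_n$. These brackets have no $\partial_{\bar k}$ components, so the condition is
$$X_jA_k=X_kA_j\quad\text{on }\overline D.\tag{1}$$
We seek an embedding $F:\overline D\to\mathbb C^n$ such that each $dF(X_k)$ lies in the span of $\partial_{\bar1},\dots,\partial_{\bar n}$. Equivalently, $X_kF=0$ for all $k$.

We write $\Lambda^a$ for the Hölder–Zygmund spaces, with norm $|\cdot|_a$ on $\mathbb C^n$ and $|\cdot|_{D,a}$ on $\overline D$, and we put $\Lambda^\infty=\bigcap_a\Lambda^a$.

### Known results

Hamilton [H] solved the problem for strictly pseudoconvex $D$ when $\partial D$ and $A$ are $C^\infty$. Gan and Gong reduced the smoothness of the boundary to $C^2$.

**Theorem A** ([GG, Theorem 1.1]). *Let $D$ be strictly pseudoconvex with $C^2$ boundary, and let $5<r\le\infty$. There are constants $\delta_r(D),\delta_5(D)>0$ with the following property. Suppose that $A\in\Lambda^r(\overline D)$ satisfies (1), and that $|A|_{D,r}<\delta_r(D)$ if $r<\infty$, or $|A|_{D,5}<\delta_5(D)$ if $r=\infty$. Then there is an embedding $F\in\Lambda^{r-1}(\overline D)$ with $X_kF=0$ for all $k$. The constants depend only on the $C^2$ data of a defining function, and they stay bounded below under small $C^2$ perturbations of it.*

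Shi [S] improved this to $r>3/2$ and $F\in\Lambda^s$ for every $s<r+\frac12$. Gong and Shi [GS] obtained the same gain for a class of domains in complex manifolds, and asked whether $s=r+\frac12$ can be reached [GS, Problem 1.5]. All three papers follow Webster's scheme [W]. They combine a linear $\bar\partial$ homotopy formula with a Nash–Moser iteration on a sequence of domains.

### What is new

Fix a bounded strictly pseudoconvex domain $D_0=\{\rho_0<0\}$ with a $C^2$ defining function $\rho_0$. We may assume that $\rho_0$ is defined on $\mathbb C^n$ and equals $1$ outside a compact set. Indeed, with a fixed cutoff $\chi$, the substitution $\rho\mapsto\chi\rho+1-\chi$ arranges this for $\rho_0$ and all its small perturbations.

**Theorem 1.** *Let $2<r_0<\infty$. There are $\eta,\delta,C>0$, depending only on $\rho_0$ and $r_0$, with the following property. Let $D=\{\rho<0\}$, where $\|\rho-\rho_0\|_{C^2}<\eta$. Let $r_0\le r\le\infty$, and let $A\in\Lambda^r(\overline D)$ satisfy (1) and $|A|_{D,r_0}<\delta$. Then there is a diffeomorphism $F$ of $\mathbb C^n$ such that*
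$$X_kF=0\ \text{ on }\overline D\ \text{ for all }k,\qquad F-\mathrm{id}\in\Lambda^{r+1/2},\qquad |F-\mathrm{id}|_{r_0+1/2}\le C|A|_{D,r_0}.$$

Theorem A follows by taking $r_0=r$ when $r<\infty$ and $r_0=5$ when $r=\infty$. Its last assertion holds because one $\delta$ serves a whole $C^2$ neighbourhood of $\rho_0$.

Theorem 1 also answers the question of Gong and Shi for strictly pseudoconvex domains in $\mathbb C^n$. Section 4 shows that the exponent $r+\frac12$ is optimal, and discusses the range $3/2<r_0\le2$.

Apart from textbook facts, we use only Gong's linear homotopy formula for the standard $\bar\partial$, which Gan and Gong also quote as their starting point. The proof of Theorem 1 uses no result proved in [GG], [S] or [GS]. It needs no smoothing operators, commutator estimates, infinite compositions or choice of iteration parameters.

### The idea

As in the classical interior proofs [NN], [NW], we solve for $G=F^{-1}=\mathrm{id}+g$. The equation is
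$$\bar\partial g=\phi_g\quad\text{on }G^{-1}(D),\qquad\text{where}\quad \phi_g=\sum_k(A_k\circ G)\,\bar\partial\overline{G^k}.$$
The form $\phi_g$ contains one derivative of $g$, while solving $\bar\partial$ up to the boundary gains only half a derivative. However, since $\bar\partial^2=0$, the form $\bar\partial\phi_g$ *also contains only one derivative of $g$*. So on all of $\mathbb C^n$ we can split $\phi_g$ into $\bar\partial$ of a map as smooth as $g$, plus a form as smooth as $A\circ G$. The boundary operator is needed only for the second part, and no derivatives are lost. This is in the spirit of Günther's proof of the isometric embedding theorem [Gü].

The domain $G^{-1}(D)$ depends on the unknown. A convexity argument of Browder and Fan handles this without any information on how the solution operators vary with the domain.

## 2. Tools

### Function spaces

For $0<\sigma\le\frac32$ and continuous $u$ on $\mathbb C^n$, put
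$$|u|_\sigma=\sup|u|+\sup_{x,\ 0<|y|\le1}\frac{|u(x+y)+u(x-y)-2u(x)|}{|y|^\sigma}.$$
For an integer $m\ge0$ and $\frac12<\sigma\le\frac32$, put
$$|u|_{m+\sigma}=\max_{|\gamma|\le m}|\nabla^\gamma u|_\sigma ,$$
where $\nabla^\gamma$ denotes a real partial derivative. These norms are equivalent to the usual norms of $\Lambda^a$, and to the Hölder norms when $a$ is not an integer. The norm $|u|_{D,a}$ is the infimum of the norms of all extensions of $u$. Maps and forms are measured coefficientwise.

We use the following standard facts (see [St, Ch. V] and [BCD, Ch. 2]).

**(Z1)** The spaces $\Lambda^a$ form a decreasing interpolation scale, and $|u|_{a+1}$ is equivalent to $|u|_a+|\nabla u|_a$. We have $|uv|_a\le C_a|u|_a|v|_a$, with $C_a$ bounded for $\frac12\le a\le\frac32$. The norm $|1/u|_a$ is bounded in terms of $a$, $|u|_a$ and $\sup|1/u|$.

**(Z2)** Closed balls of $\Lambda^a$ are compact for locally uniform convergence. On such a ball, locally uniform convergence implies convergence in $|\cdot|_{D,a'}$ for every $a'<a$ and every bounded $D$.

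**Lemma 2.** *Let $s>1$ and $G=\mathrm{id}+g$ with $|g|_s\le M$. Then $|u\circ G|_a\le C(a,s,M)|u|_a$ for $0<a\le s$. If also $\|\nabla g\|\le\frac12$ everywhere in operator norm, then $G$ is a diffeomorphism of $\mathbb C^n$ and $|G^{-1}-\mathrm{id}|_s\le C(s,M)|g|_s$.*

*Proof.* For $a<1$ the first claim holds because $G$ is Lipschitz. For $a>1$ it reduces to the claim for $a-1$, by (Z1) and $\nabla(u\circ G)=(\nabla u\circ G)\nabla G$. For $a=1$, interpolate the linear map $u\mapsto u\circ G$ between exponents slightly below and slightly above $1$.

If $\|\nabla g\|\le\frac12$, then $G$ has a $C^1$ inverse $F$ with Lipschitz constant at most $2$. We have $\nabla F=(\nabla G)^{-1}\circ F$, and $(\nabla G)^{-1}$ is bounded in $\Lambda^{s-1}$ by (Z1). Since $F$ is Lipschitz, this bounds $|F-\mathrm{id}|_t$ for some $t\in(1,s]$. By the first claim, a bound for the exponent $t$ gives one for $\min(t+1,s)$. So $|F-\mathrm{id}|_s\le C(s,M)$. Finally, apply the first claim to $F-\mathrm{id}=-g\circ F$. ∎

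### Linear operators

**Theorem L** (Gong [G, Proposition 2.1 and Theorem 5.2]). *There is $\varepsilon>0$ such that, whenever $\|\tilde\rho-\rho_0\|_{C^2}<\varepsilon$, the domain $\Omega=\{\tilde\rho<0\}$ has linear operators $H_q$ from $(0,q)$-forms to $(0,q-1)$-forms, $q=1,2$, with the following properties. For every $(0,1)$-form $\psi$ with $\psi,\bar\partial\psi\in C^1(\overline\Omega)$,*
$$\psi=\bar\partial H_1\psi+H_2\bar\partial\psi\quad\text{on }\Omega.$$
*For every $a>1$ and every $(0,q)$-form $\varphi\in\Lambda^a(\overline\Omega)$,*
$$|H_q\varphi|_{\Omega,a+1/2}\le C_a|\varphi|_{\Omega,a},$$
*where $C_a$ depends only on $a$ and $\rho_0$.*

After shrinking $\varepsilon$, these domains $\Omega$ are uniformly bounded and uniformly Lipschitz. Stein's extension operator [St, Ch. VI], multiplied by a fixed cutoff, gives an extension operator $E=E_\Omega$ with
$$|Eu|_a\le C_a|u|_{\Omega,a}\quad(a>0),\qquad \operatorname{supp}Eu\subset\{|z|\le R\}.$$
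Here $C_a$ and $R$ do not depend on $\Omega$. The $\Lambda^a$ bounds follow from Stein's $W^{k,\infty}$ bounds by interpolation.

Let $K$ be convolution on $\mathbb C^n$ with the Bochner–Martinelli–Koppelman kernel, whose coefficients are first derivatives of the Newtonian kernel. For $(0,q)$-forms $\varphi$, $q\ge1$, supported in $\{|z|\le R+1\}$, we have
$$\varphi=\bar\partial K\varphi+K\bar\partial\varphi,\qquad |K\varphi|_{a+1}\le C|\varphi|_a\quad(a>\tfrac12).\tag{2}$$
The inequality is the classical Schauder estimate. Its constant can be taken independent of $a$: one constant works on the compact range $\frac12\le a\le\frac32$, and $K$ commutes with derivatives.

### A consequence of Brouwer's theorem

The next lemma is a case of Fan's minimax inequality [F]. The proof is Browder's argument [B].

**Lemma 3.** *Let $\mathcal B$ be a nonempty compact convex subset of a Fréchet space. Let $e:\mathcal B\times\mathcal B\to\mathbb R$ be continuous, and convex in its second variable. Then some $g\in\mathcal B$ satisfies $e(g,g)\le e(g,h)$ for all $h\in\mathcal B$.*

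*Proof.* Otherwise the open sets $U_h=\{g:e(g,h)<e(g,g)\}$ cover $\mathcal B$. Take a finite subcover $U_{h_1},\dots,U_{h_N}$ and a subordinate partition of unity $\lambda_1,\dots,\lambda_N$. By Brouwer's theorem, the map $g\mapsto\sum_i\lambda_i(g)h_i$ has a fixed point $g$ in the convex hull of $h_1,\dots,h_N$. At this point
$$e(g,g)\le\sum_i\lambda_i(g)\,e(g,h_i)<e(g,g),$$
a contradiction. ∎

## 3. Proof of Theorem 1

Fix $b$ with $1<b<r_0-1$, say $b=r_0/2$. Constants written $C$ or $C_0$ depend only on $\rho_0$ and $r_0$.

Call $g:\mathbb C^n\to\mathbb C^n$ *admissible* if $|g|_{r_0+1/2}\le\eta$, and write $G=\mathrm{id}+g$. Then $\|g\|_{C^2}\le C\eta$. Choose $\eta$ so small that, for all admissible $g$ and all $\rho$ with $\|\rho-\rho_0\|_{C^2}<\eta$,
$$\sup|g|\le1,\qquad\|\nabla g\|\le\tfrac12,\qquad\|\rho\circ G-\rho_0\|_{C^2}<\varepsilon.$$
The last condition can be met because
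$$\rho\circ G-\rho_0=(\rho-\rho_0)\circ G+(\rho_0\circ G-\rho_0),$$
and the derivatives of $\rho_0$ up to order two are bounded and uniformly continuous.

Thus $G$ is a diffeomorphism of $\mathbb C^n$. The operators $H_1,H_2,E$ are available on
$$\Omega_g=G^{-1}(D)=\{\rho\circ G<0\},$$
with bounds independent of $g$ and $\rho$.

Replace $A$ by its extension $E_DA$. Then $A\in\Lambda^r(\mathbb C^n)$ and $|A|_{r_0}\le C|A|_{D,r_0}\le C\delta$. Condition (1) is assumed only on $\overline D$.

### Step 1. The equation and two identities

For admissible $g$, define $\mathbb C^n$-valued $(0,1)$-forms on $\mathbb C^n$ by
$$\phi_g=\sum_k(A_k\circ G)\,\bar\partial\overline{G^k},\qquad\omega_g=\bar\partial g-\phi_g.$$
The form $\phi_g$ is supported in $\{|z|\le R+1\}$. Since $\bar\partial G=\phi_g+\omega_g$, the chain rule gives, for every $C^1$ function $u$,
$$\bar\partial(u\circ G)=\sum_j\big((X_ju)\circ G\big)\,\bar\partial\overline{G^j}+\sum_l\big((\partial_lu)\circ G\big)\,\omega_g^l.\tag{3}$$

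Suppose that $\omega_g=0$ on $\Omega_g$, and let $u$ be a component of $F=G^{-1}$. Then the left side of (3) vanishes. The forms $\bar\partial\overline{G^j}=d\bar z^j+\bar\partial\overline{g^j}$ are linearly independent, since $\|\nabla g\|\le\frac12$. Hence $X_jF=0$ on $\overline D$ for all $j$. So our goal is to make $\omega_g$ vanish on $\Omega_g$.

Since $\bar\partial^2=0$,
$$\bar\partial\phi_g=\sum_k\bar\partial(A_k\circ G)\wedge\bar\partial\overline{G^k}\qquad\text{on }\mathbb C^n.\tag{4}$$
Insert (3) with $u=A_k$. On $\Omega_g$, the coefficient $(X_jA_k)\circ G$ is symmetric in $j,k$ by (1), while $\bar\partial\overline{G^j}\wedge\bar\partial\overline{G^k}$ is antisymmetric. These terms cancel, leaving
$$\bar\partial\phi_g=\sum_{k,l}\big((\partial_lA_k)\circ G\big)\,\omega_g^l\wedge\bar\partial\overline{G^k}\qquad\text{on }\Omega_g.\tag{5}$$

### Step 2. Halving the error

For admissible $g$, define
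$$Tg=K\phi_g+EH_1K\bar\partial\phi_g,$$
where $E$ and $H_1$ are the operators of $\Omega_g$. We will not need any continuity of $T$.

Put $\psi=K\bar\partial\phi_g$. By (4), $\bar\partial\phi_g\in\Lambda^{r_0-1}$, so $\psi\in\Lambda^{r_0}$. By (2), $\psi=\phi_g-\bar\partial K\phi_g$, so $\bar\partial\psi=\bar\partial\phi_g$. Theorem L therefore applies to $\psi$ and gives
$$\bar\partial Tg-\phi_g=-\psi+\bar\partial H_1\psi=-H_2\bar\partial\phi_g\qquad\text{on }\Omega_g.$$
Using (5), (Z1) and Lemma 2, we obtain
$$|\bar\partial Tg-\phi_g|_{\Omega_g,b}\le C|\bar\partial\phi_g|_{\Omega_g,b}\le C\delta\,|\omega_g|_{\Omega_g,b}.\tag{6}$$

To measure errors on the fixed domain $D$, put
$$e(g,h)=\big|(\bar\partial h-\phi_g)\circ G^{-1}\big|_{D,b},$$
where each coefficient of the form is composed with $G^{-1}$. By Lemma 2, applied to $G$ and $G^{-1}$, this quantity is comparable to $|\bar\partial h-\phi_g|_{\Omega_g,b}$, with uniform constants. So for small $\delta$, (6) gives
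$$e(g,Tg)\le\tfrac12\,e(g,g)\qquad\text{for all admissible }g.\tag{7}$$

### Step 3. The map $T$ loses no derivatives

Let $t$ be finite with $r_0\le t\le r$. Let $g\in\Lambda^{t+1/2}$ be admissible, with $|g|_t\le M$. We claim that, for $\delta$ small independently of $t$ and $M$,
$$|Tg|_{t+1/2}\le\tfrac12|g|_{t+1/2}+C(t,M)\,|A|_t.\tag{8}$$

Lemma 2 gives $|A\circ G|_t\le C(t,M)|A|_t$. By (4) and (Z1), it follows that $|\bar\partial\phi_g|_{t-1}\le C(t,M)|A|_t$. The operator $K$ gains one derivative and $H_1$ gains half a derivative, so
$$|EH_1K\bar\partial\phi_g|_{t+1/2}\le C(t,M)|A|_t.$$

To estimate $K\phi_g$, write $t-\frac12=m+\sigma$ with $m$ an integer and $\frac12<\sigma\le\frac32$. For $|\gamma|\le m$, expand $\nabla^\gamma\phi_g$ by Leibniz's rule. The terms $(A_k\circ G)\,\nabla^\gamma\bar\partial\overline{g^k}$ have $\Lambda^\sigma$ norm at most
$$C|A\circ G|_{3/2}\,|g|_{t+1/2}\le C\delta\,|g|_{t+1/2}.$$
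Every other term has at most $m$ derivatives on each of $A\circ G$ and $g$, so its $\Lambda^\sigma$ norm is at most $C(t,M)|A|_t$. By (2),
$$|K\phi_g|_{t+1/2}\le C|\phi_g|_{t-1/2}\le C\delta\,|g|_{t+1/2}+C(t,M)|A|_t.$$
The constant multiplying $\delta$ does not depend on $t$ or $M$. This proves (8).

### Step 4. An invariant compact convex set

Let $t_j=\min(r_0+j/2,\,r)$ for $j=0,1,2,\dots$. If $r$ is finite, stop at the first $j$ with $t_j=r$.

For admissible $g$ we have $|g|_{r_0}\le C\eta$, so (8) gives
$$|Tg|_{r_0+1/2}\le\tfrac12|g|_{r_0+1/2}+C_0|A|_{r_0}.$$
Put $M_0=2C_0|A|_{r_0}$, and decrease $\delta$ a last time so that $M_0\le\eta$.

Suppose $M_{j-1}$ has been chosen. Since $t_j\le t_{j-1}+\frac12$, the condition $|g|_{t_{j-1}+1/2}\le M_{j-1}$ bounds $|g|_{t_j}$. By (8), there is a finite $M_j$ such that every admissible $g\in\Lambda^{t_j+1/2}$ satisfying this condition has
$$|Tg|_{t_j+1/2}\le\tfrac12|g|_{t_j+1/2}+\tfrac12M_j.$$
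For $j\ge1$ the number $M_j$ need not be small. Now set
$$\mathcal B=\{g:\ |g|_{t_j+1/2}\le M_j\ \text{ for all }j\}.$$
Its elements are admissible and lie in $\Lambda^{r+1/2}$. By construction, $T(\mathcal B)\subset\mathcal B$. The set $\mathcal B$ is convex and contains $0$. By (Z2), it is compact in the Fréchet space of continuous maps $\mathbb C^n\to\mathbb C^n$ with locally uniform convergence.

### Step 5. Conclusion

The function $e(g,h)$ is convex in $h$. To check that it is continuous, let $g_\nu\to g$ and $h_\nu\to h$ in $\mathcal B$. By (Z2), the first derivatives converge locally uniformly. So do the inverse maps, because pointwise
$$|G_\nu^{-1}-G^{-1}|\le2\,|g_\nu-g|\circ G^{-1}.$$
Thus $(\bar\partial h_\nu-\phi_{g_\nu})\circ G_\nu^{-1}$ converges locally uniformly to $(\bar\partial h-\phi_g)\circ G^{-1}$. By (Z1) and Lemma 2, this sequence is bounded in $\Lambda^{r_0-1/2}$. Since $b<r_0-\frac12$, (Z2) shows that it converges in $|\cdot|_{D,b}$. Hence $e$ is continuous on $\mathcal B\times\mathcal B$.

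Let $g\in\mathcal B$ be given by Lemma 3. Since $Tg\in\mathcal B$, (7) yields
$$e(g,g)\le e(g,Tg)\le\tfrac12\,e(g,g).$$
So $e(g,g)=0$, that is, $\omega_g=0$ on $\Omega_g$. By Step 1, $F=G^{-1}$ satisfies $X_kF=0$ on $\overline D$ for all $k$. By Lemma 2, $F-\mathrm{id}\in\Lambda^{r+1/2}$ and
$$|F-\mathrm{id}|_{r_0+1/2}\le CM_0\le C|A|_{D,r_0}.$$
This proves Theorem 1, including the case $r=\infty$, and with it Theorem A. ∎

## 4. Complements

This section is not needed for Theorems A and 1.

### Lower regularity

We assumed $r_0>2$, rather than $r_0>\frac32$, only because Theorem L is stated for $a>1$. Shi and Yao [SY] extended the homotopy formula and its estimate to all $a>0$; see also [S] and [GS, Theorem 1.2] for the stability of the constants. If Theorem L is used in that form, with $\psi,\bar\partial\psi\in\Lambda^a(\overline\Omega)$, one may take $b=\frac12$. Section 3 then gives Theorem 1 for every $r_0>\frac32$ with no other change. This is the range of [S], now with the endpoint regularity $\Lambda^{r+1/2}$.

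### The exponent $r+\frac12$ is optimal

We adapt Stein's example for the linear equation (see [K]).

**Proposition 4.** *Let $D$ be the unit ball, let $1<r<\infty$, and let $c\neq0$ be small. Put*
$$X_2=\partial_{\bar2}+c\,(1-z^1)^{r+i}\,\partial_2,\qquad X_k=\partial_{\bar k}\quad(k\ne2).$$
*This structure is formally integrable, and $|A|_{D,r}\le C_r|c|$. If $s>1$ and an embedding $F\in\Lambda^s(\overline D)$ satisfies $X_kF=0$ for all $k$, then $s\le r+\frac12$.*

*Proof.* The function $(1-z^1)^{r+i}$ is holomorphic on $D$, which gives (1). Its derivatives of order $N>r$ are $O(\operatorname{dist}(z,\partial D)^{r-N})$. By the Hardy–Littlewood criterion, it lies in $\Lambda^r(\overline D)$.

At $p=(1,0,\dots,0)$ we have $A(p)=0$, so $dF(p)$ is complex linear and invertible. Choose a component $u$ of $F$ with $\lambda=\partial_2u(p)\ne0$. For small $\tau>0$ and $x\in[1,2]$, let $I_\tau(x)$ be the mean of $\partial_{\bar2}u$ over the disc
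$$\{(1-\tau x,\zeta,0,\dots,0):|\zeta|\le\sqrt\tau\}\subset D.$$
Since $X_2u=0$ and $\partial_2u$ is continuous,
$$\tau^{-r-i}I_\tau(x)\to-c\lambda\,x^{r+i}\qquad\text{as }\tau\to0.\tag{9}$$
On the other hand, Stokes' theorem gives
$$I_\tau(x)=\frac1{2\pi i\tau}\oint_{|\zeta|=\sqrt\tau}u(1-\tau x,\zeta,0,\dots,0)\,d\zeta.\tag{10}$$

Fix an integer $N>s$. Let $\Delta$ be the $N$-th forward difference in $x$ at $x=1$, with a fixed step so small that all nodes lie in $[1,2]$ and $\Delta x^{r+i}\ne0$. The $N$-th differences of $u\in\Lambda^s$ with step $O(\tau)$ are $O(\tau^s)$. So (10) gives $\Delta I_\tau=O(\tau^{s-1/2})$. By (9), $\tau^{-r}|\Delta I_\tau|$ has a nonzero limit. Hence $s-\frac12\le r$. ∎
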